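# Reasoning with Two-way Forest Logic Programs and f-hybrid Knowledge Bases over $\mathcal{ZOIQ}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forest Logic Programs (FoLPs) are a decidable fragment of Open Answer Set Programming with constants and inequalities, but without inverted predicates. We add inverted predicates and prove decidability of satisfiability, over arbitrary and over finite universes, for a class containing all FoLPs and all extended programs with linear recursion. For linear programs both problems are in ExpSpace, and we obtain an optimal doubly exponential bound on smallest finite models. A single rule with two recursive body atoms suffices for undecidability. As a consequence, the description logic $\mathcal{ZOIQ}$ is decidable, also when combined with nonmonotonic linear rules that need not be DL-safe.

## 1 Introduction

Open Answer Set Programming (OASP) integrates rules with Description Logics (DLs) by interpreting programs over arbitrary extensions of their set of constants. Feier and Heymans (2013) proved that its fragment of *Forest Logic Programs* (FoLPs) is decidable, and used it to combine rules with $\mathcal{SHOQ}$. Feier and Eiter (2015) later showed that the fragment is ExpTime-complete.

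Feier and Heymans also asked for extensions that capture richer DLs. The main missing feature is the inverse of a binary predicate. It was available in Conceptual Logic Programs (Heymans et al. 2006), but these have no constants. We call FoLPs with inverted predicates *two-way*.

**Example 1.** In every open answer set of the following program, $\mathit{next}$ makes the universe a copy of $\mathbb N$.

$$\begin{array}{ll}
\mathit{next}(X,Y)\lor \mathit{not}\ \mathit{next}(X,Y)\leftarrow & \leftarrow \mathit{next}(X,o)\\
\mathit{goes}(X)\leftarrow \mathit{next}(X,Y) & \leftarrow \mathit{not}\ \mathit{goes}(X)\\
\leftarrow \mathit{next}(X,Y),\mathit{next}(X,Z),Y\ne Z\quad & \leftarrow \mathit{next}(Y,X),\mathit{next}(Z,X),Y\ne Z\\
a(o)\leftarrow & \leftarrow \mathit{not}\ a(X)\\
a(X)\leftarrow \mathit{next}(Y,X),a(Y)
\end{array}$$

Renamed copies of this program impose several enumerations on one universe, and further rules can relate them. Such programs have neither finite models nor, in general, forest models.

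A program is *linear* if each rule has at most one recursive body atom. It is *split* if it combines an arbitrary FoLP with a linear two-way program over different binary predicates (Definition 2).

**Theorem 1.**

1. Satisfiability and finite satisfiability are decidable for split two-way FoLPs. These include all FoLPs and all linear two-way FoLPs.
2. For linear two-way FoLPs both problems are in ExpSpace. A finitely satisfiable predicate is satisfied in a universe of doubly exponential size, and this is optimal.
3. Satisfiability is undecidable for two-way FoLPs in which one rule has two recursive body atoms and all others have at most one.

There are two further contributions.

- Satisfiability and finite satisfiability are decidable for $\mathcal{ZOIQ}$, the DL with nominals, inverses, counting and regular path expressions. To our knowledge this was open even for $\mathcal{ALCOIF}_{reg}$; see Jung et al. (2020).
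- Our treatment of finite models starts from the signed counting of Jeż, Michaliszyn and Witkowski (2026). We lower the size and space bounds of that method by one exponential.

We do not determine the exact complexity of linear programs: the known lower bound is NExpTime.

Sections 2 and 3 define the programs, and Section 4 describes the algorithm. Section 5 treats f-hybrid knowledge bases and Section 6 split programs. Sections 7 and 8 discuss related work and conclude. The longer proofs are in the Appendix.

## 2 Preliminaries

Terms are constants or variables. A *program* $P$ is a finite set of *free rules* $A\lor \mathit{not}\ A\leftarrow$, rules $A\leftarrow B$, and *constraints* $\leftarrow B$. Here $A$ is an atom and $B$ is a finite set of atoms, negated atoms and inequalities. A predicate is *free* if it has a free rule whose arguments are distinct variables.

A *universe* is a nonempty countable set $U$ containing the constants of $P$. Its other elements are *anonymous*. An *open answer set* is a pair $(U,M)$ where $M$ is an answer set of the grounding $P_U$. A unary predicate $p$ is *(finitely) satisfiable* if some open answer set (with finite $U$) contains an atom $p(x)$.

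A *support* of an atom of $M$ is a free rule of $P_U$ for that atom, or a rule of $P_U$ with that head and a true body. We use the standard characterization of Fages (1991). The pair $(U,M)$ is an open answer set iff $M$ satisfies $P_U$ and supports can be chosen for its atoms so that there is no infinite sequence of atoms, each occurring positively in the body of the support of the previous one.

Adding $\leftarrow \mathit{not}\ p(c)$, where $c$ ranges over the constants of $P$ and one new constant, reduces satisfiability to the existence of an open answer set. We study the latter problem and assume that $P$ has a constant.

## 3 Two-way Forest Logic Programs

A *local literal* on $s$ is a possibly negated atom $a(s)$ or $f(s,s)$. A *link literal* on $(s,t)$ is a possibly negated atom $f(s,t)$ or $f(t,s)$.

**Definition 1.** A *two-way FoLP* has only unary and binary predicates. It consists of free rules, rules

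$$a(s)\leftarrow\beta(s),\ (\gamma_m(s,t_m),\delta_m(t_m))_{1\le m\le k},\ \psi,\tag{1}$$
$$f(s,t)\leftarrow\beta(s),\gamma(s,t),\delta(t),\tag{2}$$

and constraints with bodies as in (1). The sets $\beta,\delta,\delta_m$ consist of local literals, $\gamma,\gamma_m$ of link literals, and $\psi$ of inequalities $t_i\ne t_j$. The variables among $s,t,t_1,\dots,t_k$ are distinct. If $t$ (or $t_m$) is a variable, then $\gamma$ (or $\gamma_m$) contains a positive literal.

FoLPs are obtained by disallowing the forms $f(s,s)$ and $f(t,s)$.

The *dependency graph* has the non-free predicates as vertices, with arcs from the head predicate of a rule to the predicates of its positive body atoms. A positive body atom is *recursive* if its predicate is in the strongly connected component of the head predicate.

**Definition 2.** A two-way FoLP is *linear* if each rule has at most one recursive atom. It is *split* if it can be partitioned into a FoLP $P_1$ and a set $P_2$ such that:

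- each rule of $P_2$ has at most one recursive atom;
- $P_1$ and $P_2$ share no binary predicate;
- rules with heads in the same strongly connected component belong to the same part.

Negation is unrestricted in both classes.

**Proposition 1.** Theorem 1(3) holds.

*Proof.* Extend Example 1 by free predicates $h,v$, forced to be permutations by rules like those for $\mathit{next}$. Replace its last rule by

$$\begin{array}{ll}
a(X)\leftarrow \mathit{next}(Y,X),a(Y),c_4(Y)\\
c_4(X)\leftarrow v(Y,X),c_3(Y)& c_3(X)\leftarrow h(Y,X),c_2(Y)\\
c_2(X)\leftarrow v(X,Y),c_1(Y)& c_1(X)\leftarrow h(X,Y),a(Y).
\end{array}$$

In an open answer set, $\mathit{next}$ enumerates the universe as $x_0,x_1,\dots$. Put $c=hvh^{-1}v^{-1}$. The derivation of $a(x_{n+1})$ uses both $a(x_n)$ and $a(c(x_n))$, so well-foundedness gives $c(x_n)\in\{x_0,\dots,x_n\}$. As $c$ is injective, it is the identity. Thus $h$ and $v$ commute. Conversely, $\mathbb Z^2$ with any enumeration gives an open answer set.

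Now add free unary predicates for tiles, and constraints saying that each element has exactly one tile and that tiles match along $h$ and $v$. An open answer set exists iff the tiles cover $\mathbb Z^2$, which is undecidable (Berger 1966). ∎

## 4 An Algorithm for Linear Two-way Programs

We translate programs into a problem about wiring nodes together and solve its finite version by counting. We then characterize the finite partial solutions from which a full solution can be grown.

### 4.1 Networks

**Definition 3.** A *system* consists of the following finite data:

- *edge types*, with a fixed-point-free involution $e\mapsto\bar e$ and a set $Q_e$ of *tokens* for each $e$;
- *node types*, each with a list of *ports* that have edge types; at a port of type $e$, the tokens of $Q_e$ leave and those of $Q_{\bar e}$ enter;
- for each node type, a map $\varphi$ sending each entering token to a leaving token at some port, or to $\bot$;
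- pairwise disjoint sets of node types, called *singleton classes*.

It has *width* $\sigma$ if there are at most $2^\sigma$ types and each node type has at most $\sigma$ ports and tokens.

A *partial network* is a countable set of typed nodes with a partial matching of their ports, in which type $e$ is matched only to $\bar e$. Matched pairs are *edges*, and unmatched ports are *open*. A *network* has no open ports and exactly one node from each singleton class.

A token leaving a matched port enters its partner, where $\varphi$ determines the next token. This defines its *route*. A network is *valid* if all routes end in $\bot$.

**Proposition 2.** From a linear two-way FoLP $P$ one can compute, in exponential time, a system of polynomial width that has a (finite) valid network iff $P$ has a (finite) open answer set. A valid network with $n$ nodes yields a universe with at most $n$ elements.

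Nodes describe elements and their neighbours, and routes follow recursive body atoms. The proof is in Appendix A.

**Proposition 3.** If a system of width $\sigma$ has a finite valid network, it has one with $2^{2^{O(\sigma)}}$ nodes. Existence of a finite valid network is decidable in space $2^{O(\sigma)}$.

The proof is in Appendix B.

### 4.2 Threads

Routes may turn back along an edge, or travel together and then merge. We remove both effects by annotating types.

A *refined edge type* specifies, for each direction, a partial map $\mathit{ret}$ from its tokens to tokens of the opposite direction. These maps together must have no cycle. Tokens in their domain are *returning*. The type also specifies an equivalence $\sim$ on the non-returning tokens of each direction.

Consider a node type with refined port types and a token $q$ entering at port $i$. Apply $\varphi$. While the result is a returning token $r$ at a port $j\ne i$, say that $q$ *calls* $r$, let $\mathit{ret}(r)$ enter at $j$, and apply $\varphi$ again. A *refined node type* must satisfy two conditions.

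- This process stops. It stops at port $i$ iff $q$ is returning, and then its result is $\mathit{ret}(q)$. Otherwise we write $\varphi'(q)$ for the result.
- Non-returning tokens entering at one port are equivalent iff their $\varphi'$-images are both $\bot$ or are equivalent tokens at one port.

The $\sim$-classes are *threads*. The map $\varphi'$ defines routes of threads, with these properties:

- **(T1)** No thread leaves a node at the port where it entered.
- **(T2)** Distinct threads entering at one port are never mapped to the same thread.

A *call chain* is a sequence of returning tokens, each calling the next. A *stub* is a one-port node that sends a returning token $q$ to $\mathit{ret}(q)$ and all other tokens to $\bot$.

**Lemma 1.** (a) Every valid network can be labelled with refined types. (b) Close the open ports of a partial network over refined types with stubs. All token routes are then finite iff the partial network has no infinite call chain and no infinite thread route.

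*Proof.* (a) Lift routes to the universal cover, that is, the unravelling into trees. Declare $q$ returning if its lifted route later crosses the same edge backwards, and let $\mathit{ret}(q)$ be the first token to do so. Put $q\sim q'$ if their $\varphi'$-iterates use the same edges until they coincide, possibly in $\bot$. The conditions hold because routes are finite and the subtrees behind different ports are disjoint.

(b) Call a token *bad* if it starts an infinite call chain. By induction along calls, the route of any other returning token $q$ reaches $\mathit{ret}(q)$. Hence the route of a bad token reaches the first bad token that it calls, and is infinite. If no token is bad, every route reaches a non-returning token, and from such a token $q$ it reaches $\varphi'(q)$. Token routes are then finite iff thread routes are. ∎

### 4.3 Seeds

Fix a set $T$ of refined node types outside the singleton classes, whose set $E$ of port types is closed under $e\mapsto\bar e$. These are the types that we may use infinitely often.

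A *state* is a type $e\in E$ with a thread leaving at it. Each thread entering a type in $T$ gives a *transition* from its state to the state of its image, or to $\bot$. A *trap* is a strongly connected set of states that no transition leaves, not even to $\bot$. Every state has a transition, so it leads to $\bot$ or to a trap.

For a trap $C$, a *$C$-thread* is a thread with state in $C$. We call $C$

- *branching* if, in some type of $T$, two $C$-threads have the same image;
- *conservative* if, in every type of $T$, each leaving $C$-thread is the image of exactly one $C$-thread.

A possibly empty sequence of transitions in $C$ from $c'$ to $c$ determines a path of nodes, called a *lead* for $c$ with *far state* $c'$. It can be attached to an open port where a thread with state $c$ enters. A thread at this near end, in either direction, *traverses* the lead if a route inside the lead joins it to a thread at the far end. The *companions* of $c$ are the threads that traverse every lead for $c$.

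**Lemma 2.** Every lead connects the companions of its two end states bijectively. Every $c\in C$ has a lead, called a *filter*, that is traversed only by its companions.

*Proof.* By (T2), traversal is a partial bijection. Let $r(c)$ be the least number of threads traversing a lead for $c$. Concatenating leads shows that $r$ is constant on $C$. It also shows that a lead connects companions of $c$ to companions of its far state. So the number of companions is constant on $C$, and at most $r$.

If exactly $r$ threads traverse a lead, their far ends are companions, since otherwise a longer lead would be traversed by fewer. Thus every state has exactly $r$ companions, and both claims follow. ∎

A *cap* for $e\in E$ is a nonempty finite tree over $T$ with an open *root port* of type $\bar e$, such that no call chain entering at the root leaves the tree. It *carries* $c$ if it contains a lead for $c$ from the root to another open port.

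A thread is *resolved* in a partial network if its route reaches $\bot$ there. An open port is *charged* for $C$ if a $C$-thread enters at it, and all companions of that thread enter at it and are resolved. By Lemma 2, attaching a lead or a carrying cap to a charged port produces another charged port.

**Definition 4.** A *seed* is a set $T$ as above and a finite partial network $N$ over refined types such that:

- **(S1)** Every $e\in E$ has a cap, every trap is branching or conservative, and every state of a trap is carried by a cap.
- **(S2)** $N$ has exactly one node from each singleton class, its open ports have types in $E$, and it has no infinite call chain or thread route.
- **(S3)** Every thread leaving a node with type outside $T$ is resolved.
- **(S4)** Every conservative trap has a charged port. Every branching trap has three charged ports *reserved* for it, and no port is reserved twice.

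### 4.4 Termination, Soundness, and Completeness

The algorithm tests whether a seed exists.

**Proposition 4 (termination).** Existence of a seed is decidable in space $2^{\sigma^{O(1)}}$.

*Proof.* There are $2^{\sigma^{O(1)}}$ refined types. Enumerate the sets $T$. Traps and companions are computed by graph search on states and on pairs of threads. Existence of caps is a least fixpoint computation on triples consisting of an edge type, a set of returning tokens entering there, and an optional state to be carried. This decides (S1).

To find $N$, form a system from the refined types and the stubs for $E$, keeping the original tokens. Additionally label each edge type with a set of *safe* threads. Require that safe threads are mapped to safe threads or $\bot$, that all threads leaving a non-stub type outside $T$ are safe, and that no safe thread enters a stub. In a valid network, safe threads are resolved without the stubs. Conversely, the resolved threads of a seed form such a labelling.

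Enumerate the lists of stub types, with at most three entries per trap, that meet (S4) with "safe" in place of "resolved". Make a tagged copy of each entry a singleton class. By Lemma 1(b), $N$ exists iff one of these systems has a finite valid network. Their width is $\sigma^{O(1)}$, so Proposition 3 applies. ∎

**Proposition 5 (soundness).** If there is a seed, there is a valid network.

**Proposition 6 (completeness).** If there is a valid network, there is a seed.

For soundness, we route unresolved threads to $\bot$ or into charged ports, using filters to prevent cycles. For completeness, $T$ is the set of types occurring infinitely often. The proofs are in Appendices C and D.

Propositions 2–6 give the upper bounds of Theorem 1(2). Optimality follows from the usual counter construction (Grädel et al. 1997). Let $n$ free unary predicates encode a number, which is $0$ at a constant. Require every element with value below $2^n-1$ to have two children with the next value, and every element to have at most one parent. This takes polynomially many nonrecursive rules. Finite open answer sets exist, and all have at least $2^{2^n-1}$ elements.

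## 5 F-hybrid Knowledge Bases

In $\mathcal{ZOIQ}$ (Calvanese et al. 2009), *simple roles* $S$ are built from role names by inverse, $\cap$, $\cup$ and $\setminus$. Concepts are built from concept names and nominals by Boolean operations, $\geq n\,S.C$, $\exists S.\mathsf{Self}$ and $\exists\mathcal A.C$. Here $\mathcal A$ is a finite automaton over simple roles and tests $D?$, and $\exists\mathcal A.C$ asks for an accepted path to an element of $C$. A knowledge base $\Sigma$ contains concept inclusions, inclusions of simple roles, and assertions.

We write numbers in unary; binary coding costs at most one more exponential. We also assume unique names, which can be avoided by trying all identifications of individuals.

Following Feier and Heymans, an *f-hybrid knowledge base* is a pair $\langle\Sigma,P\rangle$ in which $P$ may use the concept and role names of $\Sigma$. A model consists of a universe $U$, a model $\mathcal I$ of $\Sigma$ on $U$, and an answer set of the program obtained from $P_U$ by evaluating all literals over these names in $\mathcal I$.

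**Proposition 7.** For $\Sigma$ in $\mathcal{ZOIQ}$ and $P$ a linear two-way FoLP, satisfiability and finite satisfiability w.r.t. $\langle\Sigma,P\rangle$ are in ExpSpace. In particular, this holds for $\mathcal{ZOIQ}$ itself.

*Proof.* Define $\Phi(\Sigma)$ by making the names free, turning axioms and assertions into constraints, and introducing a fresh predicate for each other subexpression:

$$\begin{array}{ll}
\{o\}(o)\leftarrow & (\neg C)(X)\leftarrow \mathit{not}\ C(X)\\
(C\sqcap D)(X)\leftarrow C(X),D(X) & (\exists S.\mathsf{Self})(X)\leftarrow S(X,X)\\
S^-(X,Y)\leftarrow S(Y,X) & (S\setminus S')(X,Y)\leftarrow S(X,Y),\mathit{not}\ S'(X,Y)
\end{array}$$

$$(\geq n\,S.C)(X)\leftarrow (S(X,Y_i),C(Y_i))_{i\le n},\ (Y_i\ne Y_j)_{i<j}.$$

Intersections and unions of roles are analogous. For $\exists\mathcal A.C$, introduce a predicate $a_q$ for each state $q$, with rules

- $a_q(X)\leftarrow C(X)$ if $q$ is final;
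- $a_q(X)\leftarrow S(X,Y),a_{q'}(Y)$ for each transition $(q,S,q')$;
- $a_q(X)\leftarrow D(X),a_{q'}(X)$ for each transition $(q,D?,q')$.

The initial state represents the concept.

These rules are linear and stratified above the free predicates. Each interpretation of the names therefore has exactly one stable extension, which gives all subexpressions their DL meaning. So the open answer sets of the linear program $\Phi(\Sigma)\cup P$ correspond to the models of $\langle\Sigma,P\rangle$. For $\mathcal{ZOIQ}$ alone, countable domains suffice by the Löwenheim–Skolem theorem for $L_{\omega_1\omega}$. ∎

The translation also transfers NExpTime-hardness from $\mathcal{ALCOIQ}$ (Tobies 2000).

Linearity cannot be dropped from Proposition 7. In Proposition 1, replace inverted atoms by role names that $\Sigma$ declares to be inverses. This shows that ordinary FoLPs combined with inverse roles are undecidable.

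## 6 Split Forest Logic Programs

We use the bounded finite model property of Feier and Heymans (2013): a FoLP with an open answer set has one whose size is bounded by a computable function of the program.

**Proposition 8.** Theorem 1(1) holds.

*Proof.* Let $P=P_1\cup P_2$ be split. Obtain $P_i'$ from $P_i$ by making free all unary predicates that are free in $P$ or defined in the other part. Regard both programs as containing all constants of $P$. An infinite sequence of supports eventually stays in one strongly connected component, hence in one part. So the open answer sets of $P$ are the unions of open answer sets of $P_1'$ and $P_2'$ that have the same universe and unary atoms.

The *census* of an open answer set records the unary atoms of each constant and, for each set $\tau$ of unary predicates, the number $n_\tau\le\infty$ of anonymous elements satisfying exactly $\tau$. Write $n\preceq n'$ if two censuses agree on the constants, have the same zero entries, and $n_\tau\le n'_\tau$ for all $\tau$. We must decide whether $P_1'$ and $P_2'$ have a common census.

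*The censuses of $P_1'$ are upward closed.* An anonymous element can be cloned: the clone gets the same unary atoms, the same outgoing atoms to the old elements, and no incoming atoms. Without inverted predicates, all rules remain satisfied and supports can be copied.

*Every census of $P_1'$ lies above one whose entries are at most a computable number $\theta$.* Given a census $n$ and a number $m$, extend $P_1'$ by constraints as follows:

- fix the unary atoms of the old constants;
- if $n_\tau\le m$, add $n_\tau$ constants satisfying exactly $\tau$, and forbid anonymous elements that do so;
- if $n_\tau>m$, add one constant satisfying exactly $\tau$.

This FoLP has an open answer set, hence one of size at most $B(m)$, for a computable $B(m)>m$ independent of $n$. Put $m_0=0$ and $m_{j+1}=B(m_j)$. If there are $r$ sets $\tau$, some interval $(m_j,m_{j+1}]$ with $j\le r$ contains no $n_\tau$. Taking $m=m_j$ gives a census below $n$ with entries at most $\theta=m_{r+1}$.

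Enumerate the censuses $n$ of $P_1'$ with entries at most $\theta$. For each, use Theorem 1(2) to test whether $P_2'$ has a (finite) open answer set with census above $n$. This condition is again expressed by new constants and constraints. ∎

In particular, $\mathcal{ZOIQ}$ combined with an *arbitrary* FoLP is decidable when the two share no role name, since $\Phi(\Sigma)\cup P$ is then split.

## 7 Discussion and Related Work

Calvanese et al. (2009) decided the three fragments of $\mathcal{ZOIQ}$ that omit nominals, inverses or counting. Bednarczyk (2024) determined their data complexity. These results rely on forest-like models. Jung et al. (2020) kept nominals, inverses and functionality, but restricted the expressions under a Kleene star. Proposition 7 needs no such restriction.

Bonatti and Peron (2004) proved undecidability of the $\mu$-calculus with converse, nominals and counting. Proposition 1 follows their idea of enforcing a grid by recursion, but needs no nested fixpoints.

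For two-variable logic with counting, Charatonik et al. (2018) decided finite satisfiability with two forests and general satisfiability with one. Michaliszyn and Witkowski (2026) decided general satisfiability without counting for any number of successor relations of linear orders. On infinite domains, such relations do not impose reachability.

The closest work is that of Jeż et al. (2026). They decide finite satisfiability of two-variable logic with any number of successors in 2ExpSpace, with a triply exponential model bound. The cancellation argument in Appendix B.1 is theirs, adapted to routes that may merge. We replace their recurrence by Lemma 3, and additionally handle counting and infinite models.

Proposition 3 also applies to their problem. Their reconstruction lemma reduces it to the existence of cycle-free realisations of profiles. After guessing the profiles of the distinguished elements, these are the finite valid networks of a system of polynomial width. Their bounds therefore improve to ExpSpace and doubly exponential size.

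Our translation uses star types and colourings in the manner of Pratt-Hartmann (2005). Section 4.2 combines the detour summaries of two-way automata (Vardi 1998) with folding (Stallings 1983). Bounding orders of vanishing through Wronskians and local exponents is classical; see Mardešić (1991) and, for moments in one variable, Batenkov and Binyamini (2015).

## 8 Conclusions and Outlook

Decidability of FoLPs extends to inverted predicates as long as the recursion in the two-way part is linear. This suffices to capture $\mathcal{ZOIQ}$.

Two complexity questions remain. Linear programs lie between NExpTime and ExpSpace, and we conjecture NExpTime-completeness. For split programs, our proof gives no elementary bound.

## Appendix

### A Proof of Proposition 2

Fix an open answer set with supports, using free rules for free predicates. The *parent* of an atom is the recursive body atom of its support, if there is one. An infinite sequence of supports eventually stays in one strongly connected component. So well-foundedness means that there is no infinite parent chain.

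**Local descriptions.** The *local atoms* of $x$ are the atoms $a(x)$ and $f(x,x)$. The *type* of $x$ records which are true, and which constant $x$ is, if any. For $x\ne y$, the *link* from $x$ to $y$ records both types and the true atoms $f(x,y),f(y,x)$ with their supports. It is *empty* if there are no such atoms.

A link is *legal* if it satisfies the instances of (2) with $\{s,t\}=\{x,y\}$, its supports have true bodies, and it contains no parent cycle. It *fits* position $m$ of a body (1) if $t_m$ is a variable and $\gamma_m(x,y),\delta_m(y)$ hold.

Choose a set $\mathit{Nb}(x)\subseteq U\setminus\{x\}$ of *neighbours* consisting of

- the constants;
- the elements in the supports of the local atoms of $x$;
- for each position of each body with $k$ positions, $k$ elements whose links fit it, or all of them if there are fewer.

Its size is bounded by a number $\Delta$ polynomial in $|P|$.

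The *star* of $x$ records its type, the supports of its local atoms, and the links to its neighbours. A star is *legal* if:

- it includes each constant exactly once, and its links are legal;
- its supports have true bodies and form no parent cycle;
- it satisfies all instances of rules and constraints with $s=x$ and all terms in the star.

A legal link from $x$ to an anonymous element is *harmless* for the star if each position it fits is fitted by $k$ links of the star, where $k$ belongs to the body in question.

All links to non-neighbours are harmless. Conversely, legal stars and harmless remaining links imply that all rules hold. Indeed, in a violated instance at $x$, successors outside the star can be replaced one at a time by fitting neighbours distinct from the other $k-1$ values.

Empty links between anonymous elements are harmless. We may therefore empty every link whose ends are not neighbours in either direction. No support outside such a link mentions it.

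**Bounding degrees.** Call $(x,y)$ *loose* if $y\in \mathit{Nb}(x)$ but $x\notin \mathit{Nb}(y)$. For each possible link, choose $\Delta$ anonymous elements for whose stars it is harmless, or all of them if there are fewer. Let $K$ consist of these elements and the constants, and put $K'=K\cup \mathit{Nb}(K)$. Both sets have at most exponential size.

Keep a loose pair $(x,y)$ if $y\in K$, or $x\in K'$, or a parent chain starting at a local atom of $K$ has consecutive local atoms at $x$ and $y$.

For any other loose pair, the link from $y$ to $x$ is harmless for $\Delta$ elements of $K$. One of them, $y^*$, is outside $\mathit{Nb}(x)$. Since $x\notin K'$, we have $x\ne y^*$ and the link between them is empty. Move the link from $y$ to $y^*$, and replace $y$ by $y^*$ in the star of $x$. Do this successively for the pairs of each $x$. Different elements $x$ do not interfere.

Stars are unchanged up to isomorphism. Chains starting at local atoms of $K$ visit the same local atoms as before, and every other chain does so until it reaches $K$. So we still have an open answer set.

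A parent chain visits each local atom at most once. Hence each $y\notin K$ is now a neighbour of only exponentially many elements. Give the elements of $K'$ private colours and colour the rest greedily, using exponentially many colours, so that:

1. each element and its neighbours have pairwise distinct colours;
2. if $(x,y)$ is loose, the colour of $x$ does not occur in $\mathit{Nb}(y)$.

**The system.** There is a node type for each coloured legal star satisfying condition 1, with each neighbour flagged as mutual or loose. It has one port per neighbour and an optional *list port*. A neighbour port has as its type the link, the two colours and the flag. The dual of a mutual type is its reversal. The stars centred at a given constant form a singleton class.

Incoming loose links are collected in a finite or infinite list of *cell* nodes attached to the list port. A cell has an upward port, an optional downward port, and a side port dual to a loose port. List edges record the owner's coloured star. The side port must agree with the owner's colour and type, describe a harmless link, and respect condition 2.

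The tokens leaving a neighbour port are the true local atoms of the neighbour. Those moving up a list are the true local atoms of the owner and an extra token $*$. There are no other tokens. Cells pass tokens upwards. A star sends $*$ to $\bot$. For an entering atom, it follows parents until they end, giving $\bot$, or reach a local atom of a neighbour, giving that token.

The width is polynomial, and the modified open answer set gives a valid network.

Conversely, take a valid network. The token $*$ ensures that every cell belongs to the list of a star. Let the stars be the elements, read off their links, and leave all other links empty. Conditions 1 and 2 exclude links from an element to itself and two links on one pair. All stars are legal and all other links harmless. Parent chains are finite because routes are. So this is an open answer set. Both constructions preserve finiteness. ∎

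### B Proof of Proposition 3

#### B.1 A signed count

Assume that some type has a port, as otherwise the claim is trivial. Fix one labelled node for each singleton class and $n$ further labelled nodes. Let $a_{n,e}$ count the valid networks on these nodes with $e$ edges.

A finite network is valid iff its routes contain no cycle. Its indicator of validity is thus $\sum_Z(-1)^{|Z|}$, where $Z$ ranges over sets of cycles. Mark the tokens on the cycles in $Z$.

A *marked node type* $\kappa$ specifies a set of entering tokens that $\varphi$ maps injectively to leaving tokens, which are also marked. Each port thereby gets a *marked edge type* $c$. Pairs of a network and a set $Z$ correspond exactly to networks over marked types. Call $c$ *odd* if it has an odd number of marked tokens, counting both directions. Choose one representative from each pair $\{c,\bar c\}$, and let $\nu$ be the number of representatives.

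Fix the marked types of the nodes, with multiplicities $n_\kappa$ and with $m_c$ ports of type $c$. Matchings exist iff $m_c=m_{\bar c}$ for all $c$. Exchanging the partners of two ports of type $c$ composes the permutation of marked tokens with one transposition per marked token of $c$. So it changes $(-1)^{|Z|}$ iff $c$ is odd. The signed sum therefore vanishes if some odd $c$ has $m_c\ge2$. Otherwise all matchings have the same sign $\varepsilon$.

To compute $\varepsilon$, order the ports of each type by marked node type, port number and node, and match them in order. List the marked tokens by edge type, name and port position. The $n_\kappa$ copies of a marked entering token of $\kappa$ form an interval, which $\varphi$ maps increasingly onto an interval. The relative order of these intervals does not depend on the multiplicities.

The number of inversions is therefore a fixed sum of products $n_\kappa n_{\kappa'}$. The number of cycles has the parity of the number of marked tokens plus the number of inversions. So $\varepsilon$ is an explicit function of the parities of the $n_\kappa$, and

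$$a_{n,e}=\sum\frac{n!}{\prod_\kappa n_\kappa!}\ \varepsilon\ \prod_c m_c!\,.\tag{3}$$

Here $c$ ranges over the representatives. The sum is over multiplicities with one node in each singleton class, $n$ other nodes, $m_c=m_{\bar c}$, $\sum_c m_c=e$, and $m_c\le1$ for odd $c$.

#### B.2 A bound on vanishing moments

**Lemma 3.** Let $Y\subseteq\mathbb C^m$ be an irreducible variety of dimension $d$, defined by $m-d$ polynomials whose differentials are independent everywhere on $Y$. Let $\Gamma$ be a $d$-cycle on $Y$, let $F_1,\dots,F_\ell$ be polynomials, and let $\omega_1,\dots,\omega_\ell$ be polynomial $d$-forms. Suppose all degrees are at most $D$, where $D,m\ge2$. If

$$b_n=\sum_{i=1}^{\ell}\int_\Gamma F_i^n\,\omega_i$$

is nonzero for some $n$, then it is nonzero for some $n\le \ell^{O(1)}D^{m^{O(1)}}$.

We use the following results. For (G2), (G4) and the first two claims of (G5), see Basu et al. (2006).

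- **(G1)** On a smooth irreducible variety in $\mathbb C^m$ whose ideal is generated in degree at most $D$, a nonconstant coordinate is a locally trivial fibration outside $(mD)^{O(m)}$ values (Jelonek and Kurdyka 2005).
- **(G2)** The Betti numbers of a real algebraic set in $\mathbb R^m$ defined in degree at most $D$ sum to at most $D(2D-1)^{m-1}$.
- **(G3)** In a smooth algebraic family that is locally trivial over a punctured line, integrals of closed algebraic relative forms over continuously varying cycles grow at most polynomially in sectors at the punctures and at infinity (the regularity theorem; Deligne 1970).
- **(G4)** A formula over $\mathbb R$ with degrees $O(D)$ and a bounded number of quantifier blocks, each of $O(m)$ variables, has a quantifier-free equivalent with degrees $D^{m^{O(1)}}$.
- **(G5)** Semialgebraic families over $(0,1)$ are semialgebraically trivial over some $(0,\epsilon)$. Compact semialgebraic sets are semialgebraically triangulable. In a semialgebraic family of $d$-dimensional sets, the volume inside a ball of radius $\rho$ is uniformly $O(\rho^d)$ (Yomdin and Comte 2004).

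*Proof.* Let $B=D^{m^{O(1)}}$ be sufficiently large, and let $n_0$ be the first index with $b_{n_0}\ne0$. For large $|t|$, put

$$I(t)=\sum_i\int_\Gamma\frac{\omega_i}{t-F_i}=\sum_n b_nt^{-n-1}.$$

*Continuation.* Fix one pair $F,\omega$ and consider the smooth closed varieties

$$X_t=\{(y,u)\in Y\times\mathbb C:\ u(t-F(y))=1\}.$$

Their total space is a smooth complete intersection isomorphic to $Y\times\mathbb C^*$. By (G1), they form a locally trivial family outside at most $B$ values of $t$. By (G2), $\dim H_d(X_t)\le B$.

For continuously varying cycles $\Gamma_t$ in $X_t$, call $f(t)=\int_{\Gamma_t}u\omega$ a *period*. Locally one can use a fixed cycle in $Y\setminus\{F=t\}$. Hence $f$ is holomorphic and

$$f^{(j)}(t)=(-1)^jj!\int_{\Gamma_t}u^{j+1}\omega.$$

Each summand of $I$ is a period. So $I$ continues analytically outside a set $S$ with $|S|\le\ell B$, and its continuations span a space of dimension $r\le\ell B$.

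*Growth.* Let $t=a+\tau$ with $a\in S$, or let $t=1/\tau$, where $\tau\downarrow0$. The squared norm is proper on $X_t$ and has finitely many critical values. Let $\rho(\tau)$ be one plus the largest norm of a critical point. By Morse theory, $X_t$ deformation retracts onto its intersection with the closed ball of radius $\rho(\tau)$.

Using Lagrange multipliers, the graph of $\rho$ has a definition as in (G4). For small $\tau$ it therefore satisfies a nonzero polynomial equation of degree at most $B$. This gives $\rho(\tau)=O(\tau^{-B})$.

By (G5), the truncated fibres form a semialgebraically trivial family for small $\tau$. Represent a homology class by a simplicial cycle in one of them, and transport it by the trivialization. The resulting cycles lie in the balls of radius $\rho$ and have volume $O(\rho^d)$. Thus every period satisfies

$$f^{(j)}(t)=O(\tau^{-B'})\quad(j<r),\qquad B'=B(D+d+r).\tag{4}$$

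Only the exponent matters here; the implied constant may depend on all the data.

*The Wronskian.* Choose a basis of the space of continuations that begins with $I$, and let $W\ne0$ be its Wronskian. Continuation around a loop multiplies $W$ by a constant. By (G3), dividing by suitable powers of $t-a$, for $a\in S$, leaves a rational function. Hence $W$ is a constant times a finite product $\prod_a(t-a)^{\alpha_a}$, with $\alpha_a\ge0$ for $a\notin S$.

By (4), $\operatorname{Re}\alpha_a\ge-rB'$ for $a\in S$. So $|W(t)|$ is at least a positive constant times $t^{-|S|rB'}$ as $t\to+\infty$. But $I$ and its derivatives are $O(t^{-n_0})$, so (4) also gives $W(t)=O(t^{-n_0+rB'})$. Therefore $n_0\le(|S|+1)rB'$. ∎

#### B.3 The size and space bounds

Introduce variables $z_c,w_c$ for each representative $c$, and $v_c$ for each odd one. Let $\mu_\kappa$ be a product over the ports of $\kappa$. A port of type $c$ contributes $z_c$, multiplied by $v_c$ if $c$ is odd. A port of type $\bar c$ contributes $w_c$.

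Since $\varepsilon$ depends only on parities, we can write $\varepsilon=\sum_\eta \lambda_\eta\prod_\kappa\eta_\kappa^{n_\kappa}$, where $\eta$ ranges over vectors of signs. Let $F_\eta$ be the sum of $\eta_\kappa\mu_\kappa$ over the types outside the singleton classes. Let $R_\eta$ be the product of the corresponding sums for the singleton classes.

For uniform $z$ on the unit sphere of $\mathbb C^\nu$ and $w=\bar z$, the mean of $z^\alpha w^\beta$ is $(\nu-1)!\,\alpha!/(|\alpha|+\nu-1)!$ if $\alpha=\beta$, and zero otherwise. For uniform $v$ on the unit circle, the mean of $v^j(1+v^{-1})$ is $1$ for $j=0,1$ and zero for $j\ge2$. Taking these variables independently, (3) gives

$$b_n:=\sum_\eta \lambda_\eta\,\mathbb E\Big[R_\eta F_\eta^n\prod_{c\text{ odd}}(1+v_c^{-1})\Big]=\sum_e\frac{(\nu-1)!}{(e+\nu-1)!}\,a_{n,e}.$$

Thus $b_n\ne0$ iff there is a valid network with $n$ nodes outside the singleton classes.

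The product of the sphere and the circles is a cycle on the variety given by $\sum_c z_cw_c=1$ and $v_cv_c'=1$ for odd $c$. Its uniform measure is a constant multiple of the restriction of the polynomial form

$$\Big(\sum_c w_c\,dz_c\Big)\wedge\Big(\sum_c dw_c\wedge dz_c\Big)^{\nu-1}\wedge\bigwedge_{c\text{ odd}}v_c'\,dv_c .$$

Lemma 3 applies with $m,D=2^{O(\sigma)}$ and $\ell=2^{2^{O(\sigma)}}$. This proves the size bound.

Within that bound, $a_{n,e}$ has $2^{2^{O(\sigma)}}$ bits. If it is nonzero, it is nonzero modulo some prime greater than $n$ with $2^{O(\sigma)}$ bits. Enumerate $n$, $e$ and these primes, and evaluate (3) modulo the prime, one summand and one factor at a time. This takes space $2^{O(\sigma)}$. ∎

### C Soundness Proof

We extend the seed by *pieces*. A piece is a finite tree over $T$, attached at one or two open ports and beginning with a cap at each. We maintain (S3), (S4) and the absence of thread cycles. All open ports keep types in $E$.

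A tree attached at one port becomes a cap when caps are attached to all its remaining open ports. We call this *sealing*. Charged ports that we wish to keep are sealed with carrying caps. By (T1), a piece attached at one port creates no thread cycle.

*Conservative traps keep a charged port.* Suppose an extension closes a port charged for a conservative trap $C$. Trace its $C$-thread backwards through the unique $C$-preimages. The trace cannot meet a node with type outside $T$, because the threads leaving such nodes were resolved without using that port. It cannot repeat a thread, because its threads are resolved. So it ends at an open port, which is charged by Lemma 2.

*Reserved ports can be renewed.* Suppose a branching trap $C$ has one reserved port left. Attach a lead whose farthest node has two $C$-threads mapped to the thread that the lead follows. By (T2) they enter at different ports, and both are charged. Repeat at one of them and seal. This gives three new reserved ports. We may therefore use up any two ports and then restore (S4).

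*Resolving a thread.* The route of an unresolved thread leaves the current network as a thread $x$ at an open port.

1. Attach a path that routes $x$ to $\bot$ or into a trap, and seal it. If $x$ is still unresolved, its route now leaves at a new port $p$ as a $C$-thread, for some trap $C$.
2. Choose a port $s$ charged for $C$. If $s=p$, attach a filter and seal it. The leaving thread is not a companion, so its route leaves the filter through a side port, while the far end is charged. We may thus assume $s\ne p$.
3. Attach a cap at $p$. The route leaves it at a port $p'$, with some state $c'\in C$. At $s$, attach a carrying cap, then a filter, then a lead with far state $c'$. Match the far port to $p'$.

Step 3 adds one piece and resolves $x$. By (T1), a new thread cycle would have to cross this piece between $p$ and $s$, and hence traverse the filter. It would then contain a companion at the charged near end of the filter. Those companions are resolved, so no cycle arises. At most two reserved ports were used, and we restore (S4).

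*The limit.* Schedule extensions so that every thread is eventually resolved and every open port is eventually closed, if necessary by a cap. Their union is a network with finite thread routes.

An infinite call chain cannot pass from an older part into a newer piece, since it would enter a cap at its root. So it would eventually stay in one piece or in the seed. The first is impossible because pieces are finite trees and call chains never turn back. The second contradicts (S2). By Lemma 1(b), the network is valid. ∎

### D Completeness Proof

Label a valid network $M$ by Lemma 1(a). Let $T$ consist of the types occurring infinitely often. The other nodes form a finite *core*. Every $e\in E$ occurs infinitely often, and so does $\bar e$, so $E$ is closed under duality.

*Traps.* Let $C$ be a trap. The route of a $C$-thread stays in $C$ until it enters the core, which it must eventually do. The infinitely many $C$-threads thus form finitely many finitely branching trees, rooted at threads entering the core. By König's lemma there is a *ray* $z_0,z_1,\dots$ of $C$-threads, with $z_{j+1}$ mapped to $z_j$ at a node outside the core.

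If $C$ is branching, these trees have infinitely many branching points. Choose the ray so that infinitely many of them lie beyond each $z_j$. Then infinitely many lie on the ray itself.

If $C$ is not branching, the trees are paths and have finitely many leaves. A type in $T$ with a leaving $C$-thread lacking a $C$-preimage would give infinitely many leaves. So $C$ is conservative.

*Caps.* Suppose a call chain starting on some edge contains a token $z$ that enters the core. Then the route of $z$ crosses that edge backwards. There are finitely many such $z$ and their routes are finite, so this happens for only finitely many edges.

Take any other directed edge that does not enter the core. In the universal cover, its head and the nodes entered by its call chains form a cap over $T$. Hence every $e\in E$ has a cap. Taking the edge on the ray of $C$, directed against the ray's threads, gives a cap carrying one state of $C$. For any other state of $C$, prefix a lead and seal. This proves (S1).

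*The finite network.* Choose a finite set of nodes containing the core and the routes of all threads leaving it. For each ray, also include both ends of the edge of $z_0$ and the routes of all threads on that edge. The induced partial network satisfies (S2) and (S3).

No companion of a ray thread has the opposite direction, since its route would follow the whole ray and be infinite. Follow each ray backwards until it first leaves the finite set. The companions there are routed along the ray to the edge of $z_0$, and are resolved. So that open port is charged.

Finally, extend these ports by the next $L$ nodes of their rays in the universal cover. This attaches finite trees, preserves (S2) and (S3), and leaves a charged port at the end of every ray. Beyond some fixed depth, any two of the finitely many lifted rays follow either the same path or disjoint paths. Each later branching point of a ray has a second $C$-thread entering at a side port, by (T1) and (T2). That port is open and, by Lemma 2, charged.

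For large $L$, every branching trap thus has as many charged ports as we wish, and we can reserve disjoint triples. This proves (S4). ∎
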